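\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\YM}{\mathcal{YM}^{\varepsilon,H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sublevel sets and Yang-Mills theory]{Loops of flat connections and the sublevel sets of the Yang-Mills functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E05, 58E15, 53C07, 53C22, 53D20}
\keywords{adiabatic limit, flat connection, loop space, mapping torus, Yang-Mills functional.}

\begin{abstract}
Janner compared the Yang-Mills functional on $\Sigma\times S^1$, with the surface $\Sigma$ shrunk by a factor $\varepsilon$, to the energy of loops in the moduli space of flat $\mathbf{SO}(3)$-connections. Under a Morse-Smale assumption he showed that their $\mathbb Z_2$ Morse homologies agree below a fixed regular level. We prove that the sublevel sets themselves are homotopy equivalent. No nondegeneracy is needed, and the result holds for every mapping torus and every $\mathbf{PU}(n)$-bundle of coprime degree. The comparison persists, with an error $O(\varepsilon^2(1+|b|)^2)$ in the level $b$, up to $b=\kappa/\varepsilon$, where $\kappa$ is any number below the infimum of the energies of the non-flat Yang-Mills connections on $\Sigma\times\mathbb R$. The order $1/\varepsilon$ is optimal, and it follows that such connections of finite energy exist.
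\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

Since the work of Atiyah and Bott (cf. \cite{AB}), the moduli space of flat connections over a surface has been studied through the space of all connections that surrounds it. Let $\Sigma$ be a closed connected oriented surface of positive genus and let $P\to\Sigma$ be a principal $\mathbf{PU}(n)$-bundle, $n\geq2$, of degree coprime to $n$. For $n=2$ this is the non-trivial $\mathbf{SO}(3)$-bundle. We write $\mathcal A(P)$ for the connections, $\mathcal A_0(P)$ for the flat ones and $\mathcal G_0(P)$ for the identity component of the gauge group. This group acts freely on $\mathcal A_0(P)$, and $\mathcal A_0(P)$ is a principal bundle over the closed connected manifold $\mathcal M:=\mathcal A_0(P)/\mathcal G_0(P)$. The tangent space at $[A]$ is the space $H^1_A$ of harmonic $1$-forms (cf. \cite{AB}, \cite{DS1}).\\

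\noindent{\bf The two functionals.} We fix an automorphism $f$ of $P$ covering an orientation preserving diffeomorphism of $\Sigma$, and a smooth family of metrics $g_t$ on $\Sigma$ with $g_{t+1}=f^*g_t$. The mapping torus of $f$ is a bundle $P_f$ over a $3$-manifold $Y$. Its connections are the $\Xi=A+\Psi dt$ with $A(t+1)=f^*A(t)$ and $\Psi(t+1)=f^*\Psi(t)$. The group $\mathcal G_0(P_f)$ consists of the paths in $\mathcal G_0(P)$ with the same periodicity, and we set $\mathcal B:=\mathcal A(P_f)/\mathcal G_0(P_f)$. All these objects are smooth and all spaces carry the $C^\infty$-topology. For the metric $\varepsilon^2g_t\oplus dt^2$ on $Y$ the perturbed Yang-Mills functional is
\begin{equation}\label{eq:YM}
\YM(\Xi):=\int_0^1\Big(\frac1{2\varepsilon^2}\|F_A\|^2+\frac12\|B\|^2-H_t(A)\Big)dt,\qquad B:=\partial_tA-d_A\Psi .
\end{equation}
Here $\|\cdot\|$ is the $L^2$-norm on $(\Sigma,g_t)$ and $H$ is a gauge invariant function with the bounds (\ref{eq:H}) below, for example a holonomy perturbation or $H=0$.

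Let $\mathcal L$ be the space of smooth paths $\gamma:\mathbb R\to\mathcal M$ with $\gamma(t+1)=f^*\gamma(t)$. Such a loop lifts to a connection with $F_A=0$ and $d_A^*B=0$, which is unique up to $\mathcal G_0(P_f)$. In this way $\mathcal L$ is a subspace of $\mathcal B$, and (\ref{eq:YM}) restricts on it to the perturbed energy
$$E^H(\gamma)=\int_0^1\Big(\frac12|\dot\gamma|^2-H_t(\gamma)\Big)dt .$$
We denote by $\mathcal A^{\varepsilon,b}$, $\mathcal B^{\varepsilon,b}$ and $\mathcal L^b$ the subsets of $\mathcal A(P_f)$, $\mathcal B$ and $\mathcal L$ on which $\YM\leq b$. We speak of the \emph{product case} if $f$ is the identity and $g_t$ is constant.\\

\noindent{\bf Earlier results.} Consider the product case with $n=2$. Hong (cf. \cite{Ho}) constructed Yang-Mills connections near nondegenerate harmonic maps into $\mathcal M$. Janner proved that the nondegenerate perturbed geodesics below a fixed level are in bijection with the perturbed Yang-Mills connections (cf. \cite{J1}), and he then matched the $L^2$-flow lines by the adiabatic method of Dostoglou and Salamon (cf. \cite{DS2}). His main result (cf. \cite{J2}, theorem 1.4) states that, if $E^H$ is Morse-Smale, $b>0$ is a regular value and $\varepsilon<\varepsilon_0(b)$, then
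\begin{equation}\label{eq:janner}
HM_*(\mathcal L^b,\mathbb Z_2)\cong HM_*(\mathcal B^{\varepsilon,b},\mathbb Z_2).
\end{equation}
To our knowledge this is the best comparison available. Related Morse theories are developed in \cite{Sw} and \cite{JS}, and finite dimensional adiabatic limits of Morse complexes are treated in \cite{SX} and \cite{FW}.\\

\noindent{\bf Homotopy equivalence of the sublevel sets.} Our first result replaces (\ref{eq:janner}) by a statement about the spaces, and it has no assumption on the critical points or on the flow.

\begin{theorem}\label{thm:equiv}
Let $b$ be a regular value of $E^H$. Then there is an $\varepsilon_0>0$ such that the inclusion $\mathcal L^b\to\mathcal B^{\varepsilon,b}$ is a homotopy equivalence for $0<\varepsilon<\varepsilon_0$.
\end{theorem}

In particular the inclusion induces isomorphisms on the homotopy groups and on homology with any coefficients. The theorem applies to $H=0$, where $E^H$ is not a Morse function. By the work of Weber (cf. \cite{We}) the left side of (\ref{eq:janner}) is the singular homology of $\mathcal L^b$, so the theorem also identifies the right side with the singular homology of $\mathcal B^{\varepsilon,b}$. Our proof does not use the flows, and it does not give a bijection between flow lines.\\

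\noindent{\bf Levels of order $1/\varepsilon$.} Next, we let the level grow as $\varepsilon\to0$. For a metric $g$ on $\Sigma$ let $\mathfrak m(g)\in[0,\infty]$ be the infimum of the energies $\frac12\int|F_\Xi|^2$ of the non-flat Yang-Mills connections on $P\times\mathbb R\to(\Sigma\times\mathbb R,g\oplus dt^2)$, and let $\mathfrak m:=\inf_t\mathfrak m(g_t)$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$, and for every $\kappa\in(0,\mathfrak m)$ there is an $\varepsilon_0>0$, with the following property. For $0<\varepsilon<\varepsilon_0$ there is a homotopy $\Theta_s:\mathcal B^{\varepsilon,\kappa/\varepsilon}\to\mathcal B$, $s\in[0,1]$, such that
\begin{enumerate}
\item $\Theta_0$ is the inclusion and $\Theta_1$ takes its values in $\mathcal L$;
\item every $\Theta_s$ fixes the points of $\mathcal L^{\kappa/\varepsilon}$;
\item for all $s$ and all $b\leq\kappa/\varepsilon$,
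$$\Theta_s(\mathcal B^{\varepsilon,b})\subset\mathcal B^{\varepsilon,b'},\qquad b':=b+c\,\varepsilon^2(1+|b|)^2 .$$
\end{enumerate}
\end{theorem}

Thus the two filtrations are interleaved: in the sequence
$$\mathcal L^b\longrightarrow\mathcal B^{\varepsilon,b}\stackrel{\Theta_1}{\longrightarrow}\mathcal L^{b'}\longrightarrow\mathcal B^{\varepsilon,b'}$$
the first two maps compose to the inclusion and the last two compose to a map homotopic to the inclusion. No regularity of $b$ is required. The shift $b'-b$ stays bounded on the whole range and tends to zero for $b=o(1/\varepsilon)$. The last result shows that the range has the right order.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item We have $0<\mathfrak m<\infty$. More precisely, for every metric on $\Sigma$ the bundle $P\times\mathbb R$ carries a non-flat Yang-Mills connection of finite energy.
\item In the product case there are $K,c_0,\varepsilon_0>0$ and $k\geq1$ such that, for $0<\varepsilon<\varepsilon_0$ and $K/\varepsilon\leq b\leq c_0/\varepsilon^2$, the map
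$$\pi_k\big(\mathcal B^{\varepsilon,K/\varepsilon},\mathcal L^{K/\varepsilon}\big)\to\pi_k\big(\mathcal B^{\varepsilon,b},\mathcal L^b\big)$$
is non-trivial. In particular $\mathcal L^b\to\mathcal B^{\varepsilon,b}$ is not a homotopy equivalence for these $b$, and the conclusion of theorem \ref{thm:main} fails for $\kappa=K$.
\end{enumerate}
\end{theorem}

We do not know whether $\mathfrak m$ is the exact constant at which theorem \ref{thm:main} stops. The power $\varepsilon^2$ in the shift is discussed in remark \ref{rem:power}.

Several of our tools are borrowed. The projection onto the flat connections is that of \cite{DS2}, lemma 8.2, which we need under an $L^4$-hypothesis. The lower bound for the cost of leaving the flat connections is the argument of Modica and Mortola (cf. \cite{MM}). Lemma \ref{lem:slope} is a local form of the proof of the Palais-Smale condition in dimension three (cf. \cite{Wi}), and it is used as in the deformation lemma of Palais (cf. \cite{Pa}). Non-minimal solutions on a non-compact $3$-manifold were obtained from the topology of the configuration space by Taubes (cf. \cite{Ta}), and retractions of low sublevel sets for a fixed metric are studied in \cite{Fe} and \cite{DW}. The main new step is to combine the projection with a change of time, in the spirit of the Maupertuis principle; this gives the error $\varepsilon^2(1+|b|)^2$ at all levels.\\

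\noindent{\bf Outline.} Section \ref{sec:pert} fixes the perturbation and the notation, and section \ref{sec:apriori} contains the a priori estimates. In section \ref{sec:D} we retract the connections whose slices are close to flat ones. In section \ref{sec:cyl} we show that $\mathfrak m>0$ and we lower the energy of the remaining connections. Section \ref{sec:reg} deals with a regular level and section \ref{sec:class} constructs the class of theorem \ref{thm:sharp}. The main theorems are proved in section \ref{sec:proofs}. The estimates on a single slice are collected in the appendix.

\section{Perturbation and notation}\label{sec:pert}

All norms of forms on $\Sigma$, and the Hodge operator, refer to the metric $g_t$ at the time in question. We assume that $H:\mathbb R\times\mathcal A(P)\to\mathbb R$ is smooth and $\mathcal G_0(P)$-invariant, that $H_{t+1}(f^*A)=H_t(A)$, and that
\begin{equation}\label{eq:H}
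\begin{gathered}
|H_t(A)|+|\partial_tH_t(A)|\leq c_H,\qquad |dH_t(A)\alpha|\leq c_H\|\alpha\|_{L^4},\\
|d^2H_t(A)(\alpha,\alpha')|\leq c_H\|\alpha\|_{L^4}\|\alpha'\|_{L^4}
\end{gathered}
\end{equation}
for a constant $c_H$. The holonomy perturbations of \cite{DS1} and \cite{J1} have these bounds, because their derivatives are iterated integrals along loops, averaged over annuli. We do not use the additional perturbations which serve in \cite{J2} to achieve transversality. By (\ref{eq:H}) we have $\YM\geq-c_H$ and
\begin{equation}\label{eq:energy}
\int_0^1\big(\varepsilon^{-2}\|F_A\|^2+\|B\|^2\big)dt\leq2(b+c_H)\qquad\text{on }\mathcal A^{\varepsilon,b}.
\end{equation}
Throughout, $0<\varepsilon\leq1$ and $\nabla_t:=\partial_t+[\Psi,\cdot]$. The letter $c$ denotes constants which depend only on $P$, $f$, $g_t$ and $H$, and which may change from line to line. We define
$$\dist_t(A):=\inf_{A_1\in\mathcal A_0(P)}\|A-A_1\|_{L^4},\qquad R(\Xi):=\max_t\dist_t(A(t)).$$
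The function $R$ is continuous and gauge invariant. By lemma \ref{lem:tube} its zero set is
$$\mathcal F:=\{A+\Psi dt\in\mathcal A(P_f)\mid F_{A(t)}=0\text{ for all }t\}.$$
The projection $\mathcal A(P_f)\to\mathcal B$ is open. Hence a homotopy on an invariant subset, each of whose maps sends gauge orbits into gauge orbits, induces a homotopy on the quotient.

\begin{lemma}\label{lem:psi}
There is a strong deformation retraction of $\mathcal F/\mathcal G_0(P_f)$ onto $\mathcal L$ along which $\YM$ does not increase.
\end{lemma}

\begin{proof}
On $\mathcal F$ we have $d_AB=0$, so $B=h+d_A\phi$ for a unique harmonic form $h$ and a unique $0$-form $\phi$. Along $\Xi+s\phi\,dt$ the term $\|B\|^2$ becomes $\|h\|^2+(1-s)^2\|d_A\phi\|^2$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Let $r_0$ be the radius of lemma \ref{lem:tube}. We shall decrease it finitely many times, which does not affect the constants already chosen. At the times where $\dist_t(A(t))<r_0$ that lemma gives
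$$A=A_0+a,\qquad F_{A_0}=0,\qquad a=*d_A\eta .$$
With $\beta:=\partial_tA_0-d_{A_0}\Psi$ we have
\begin{equation}\label{eq:ident}
B=\beta+\nabla_ta,\qquad d_{A_0}\beta=0,\qquad d_Aa=F_A+\tfrac12[a\wedge a].
\end{equation}
The next two lemmas are local in $t$. They hold with the same constants if $g_t$ is replaced by any of the constant families $g_{t_*}$, $t_*\in[0,1]$. We put $\mu:=0$ for a constant family and $\mu:=1$ otherwise.

\begin{lemma}\label{lem:cross}
If $r_0$ is small enough, then wherever $\dist_t(A(t))<r_0$,
\begin{gather}
\|\beta\|^2+\|\nabla_ta\|^2\leq2\|B\|^2+\mu,\qquad
|\langle\beta,\nabla_ta\rangle|\leq c\|a\|_{L^4}\big(\|B\|^2+\mu\big),\label{eq:cross}\\
\big|\partial_t\|a\|_{L^4}^2\big|\leq c\|F_A\|\big(\|\nabla_ta\|+\|F_A\|\big).\label{eq:dt}
\end{gather}
\end{lemma}

\begin{proof}
We set $\zeta:=\nabla_t\eta$. Differentiating $a=*d_A\eta$ gives
$$\nabla_ta=*d_A\zeta+e,\qquad e:=*[B,\eta]+(\partial_t*)d_A\eta .$$
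By (\ref{eq:tube2}) we have $\|e\|\leq c\|a\|_{L^4}(\|B\|+\mu)$ and $\|\zeta\|_{L^4}\leq c(\|\nabla_ta\|+\|e\|)$. Since $\beta$ is $d_{A_0}$-closed, it is orthogonal to $*d_{A_0}\zeta$. Therefore
$$|\langle\beta,\nabla_ta\rangle|=|\langle\beta,*[a,\zeta]+e\rangle|\leq c\|a\|_{L^4}\big(\|\beta\|^2+\|\nabla_ta\|^2+\mu\big).$$
We insert this in $\|B\|^2=\|\beta\|^2+\|\nabla_ta\|^2+2\langle\beta,\nabla_ta\rangle$. As $\|a\|_{L^4}\leq cr_0$, the first inequality of (\ref{eq:cross}) follows for small $r_0$, and it implies the second.

Next, by (\ref{eq:GN}),
$$\big|\partial_t\|a\|_{L^4}^4\big|\leq4\|a\|_{L^6}^3\|\nabla_ta\|+c\|a\|_{L^4}^4\leq c\|a\|_{L^4}^2\big(\|a\|_{W^{1,2}}\|\nabla_ta\|+\|a\|^2_{L^4}\big).$$
With (\ref{eq:tube3}) this gives (\ref{eq:dt}) where $a\neq0$. At the zeros of $a$ the derivative of $\|a\|_{L^4}^2$ vanishes.
\end{proof}

\begin{lemma}\label{lem:conc}
For every $r\in(0,r_0)$ there is an $m(r)>0$ with the following property. If $I$ is a closed interval of length $\varepsilon$ and
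$$\varepsilon\int_I\big(\varepsilon^{-2}\|F_A\|^2+\|B\|^2\big)dt\leq m(r),$$
then $\dist_t(A(t))<r$ for all $t\in I$.
\end{lemma}

\begin{proof}
Suppose that the left side is at most $m\leq1$. There is a $t_1\in I$ with $\|F_{A(t_1)}\|^2\leq m$. For small $m$, lemma \ref{lem:uhl} shows that $t_1$ belongs to the relatively open set $\{t\in I\mid\dist_t(A(t))<r\}$. Let $I'$ be its component in this set. By (\ref{eq:tube3}) and lemma \ref{lem:cross}, for $t\in I'$,
$$\dist_t(A(t))^2\leq\|a(t)\|_{L^4}^2\leq cm+c\int_I\|F_A\|\big(\|B\|+1+\|F_A\|\big)dt\leq c\sqrt m .$$
If $c\sqrt m<r^2$, then $I'$ is also closed and hence $I'=I$.
\end{proof}

For $\Xi\in\mathcal A(P_f)$ with $R(\Xi)<r_0$ we define $N=N(\Xi)\geq0$ by
$$N^2:=\int_0^1\big(\varepsilon^{-2}\|F_A\|^2+\|\nabla_ta\|^2\big)dt .$$
The maximum of a periodic function is at most its mean plus its total variation. Thus (\ref{eq:tube3}) and (\ref{eq:dt}) give
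\begin{equation}\label{eq:N}
\int_0^1\|a\|_{L^4}\,dt\leq c\varepsilon N,\qquad R(\Xi)^2\leq\max_t\|a\|_{L^4}^2\leq c\varepsilon N^2 .
\end{equation}

\section{The map $\mathcal D_s$: retraction near the flat connections}\label{sec:D}

The obvious homotopy $A-sa$ can increase the energy by a term of size $\int\|a\|_{L^4}\|B\|^2dt$, and we have no pointwise control of $\|B\|$. We compensate for this term by slowing down the loop where $a$ is large.

\begin{theorem}\label{thm:D}
If $r_0$ is small enough, there are constants $c,c_2\geq1$ and $\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ there is a homotopy $\mathcal D_s:\{R<r_0\}\to\mathcal A(P_f)$, $s\in[0,1]$, with the following properties. It sends gauge orbits into gauge orbits, starts at the inclusion, fixes the points of $\mathcal F$ and ends in $\mathcal F$. Moreover, if $\YM(\Xi)\leq b$, then
\begin{equation}\label{eq:D}
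\YM(\mathcal D_s\Xi)\leq\YM(\Xi)-\frac s8N(\Xi)^2+cs\,\varepsilon^2(1+|b|)^2,
\end{equation}
and $R(\mathcal D_s\Xi)\geq R(\Xi)/c_2$ for $s\leq1/c_2$.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1.} Let $A_s:=A-sa$ and $B_s:=\partial_tA_s-d_{A_s}\Psi$. There is a constant $c_1$ such that, at every time $t$,
\begin{equation}\label{eq:step1}
\begin{split}
\|F_{A_s}\|^2&\leq\big(1-\tfrac{3s}4\big)\|F_A\|^2,\\
\|B_s\|^2&\leq\|B\|^2-s\|\nabla_ta\|^2+c_1s\|a\|_{L^4}\big(1+\|B\|^2\big).
\end{split}
\end{equation}

Indeed, (\ref{eq:ident}) gives $F_{A_s}=(1-s)\big(F_A-\frac s2[a\wedge a]\big)$. By (\ref{eq:tube1}) and (\ref{eq:tube3}), $\|[a\wedge a]\|\leq cr_0\|F_A\|\leq\|F_A\|$ for small $r_0$. Hence $\|F_{A_s}\|\leq(1-\frac s2)\|F_A\|$, which implies the first line. Since $B_s=B-s\nabla_ta$,
$$\|B_s\|^2=\|B\|^2-(2s-s^2)\|\nabla_ta\|^2-2s\langle\beta,\nabla_ta\rangle,$$
and the second line follows from (\ref{eq:cross}).\\

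\noindent{\bf Step 2.} We define $\mathcal D_s$. Let
$$\rho(t):=\big(\varepsilon^8+\|a(t)\|_{L^4}^4\big)^{1/4},\qquad\bar\rho:=\int_0^1\rho\,dt,\qquad w:=1+4c_1s(\rho-\bar\rho).$$
These functions are smooth, $1$-periodic and gauge invariant. We choose $r_0$ and $\varepsilon_0$ so small that $4c_1\rho\leq\frac18$. Then $\frac78\leq w\leq1+\frac s8$, and $\tau(t):=\int_0^tw$ is a diffeomorphism of $\mathbb R$ with $\tau(t+1)=\tau(t)+1$. Furthermore,
\begin{equation}\label{eq:w}
\frac1w\leq1-2c_1s\rho+8c_1s\bar\rho,\qquad|\tau(t)-t|\leq\int_0^1|w-1|\,dt\leq8c_1s\bar\rho ,
\end{equation}
where the first inequality comes from $\frac1w=1-\frac{4c_1s\rho}w+\frac{4c_1s\bar\rho}w$. We define $\mathcal D_s\Xi:=\tilde A+\tilde\Psi dt$ by
$$\tilde A(\tau(t)):=A_s(t),\qquad\tilde\Psi(\tau(t)):=\Psi(t)/w(t).$$
This depends continuously on $(s,\Xi)$, and $\mathcal D_s(u^*\Xi)=(u\circ\tau^{-1})^*\mathcal D_s\Xi$ for $u\in\mathcal G_0(P_f)$. If $s=0$ or $a\equiv0$, then $\mathcal D_s\Xi=\Xi$. Since $A_s$ is flat for $s=1$, we have $\mathcal D_1\Xi\in\mathcal F$.\\

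\noindent{\bf Step 3.} We prove (\ref{eq:D}). A change of variables gives
$$\YM(\mathcal D_s\Xi)=\int_0^1\Big(\frac w{2\varepsilon^2}\|F_{A_s}\|^2_{g_{\tau(t)}}+\frac1{2w}\|B_s\|^2_{g_{\tau(t)}}-wH_{\tau(t)}(A_s)\Big)dt .$$
For the norms taken with respect to $g_t$, the estimates (\ref{eq:step1}), (\ref{eq:w}) and $\|a\|_{L^4}\leq\rho$ yield $w\|F_{A_s}\|^2\leq(1-\frac s2)\|F_A\|^2$ and
\begin{align*}
\frac{\|B_s\|^2}w&\leq(1-2c_1s\rho+8c_1s\bar\rho)\|B\|^2-\frac s2\|\nabla_ta\|^2+2c_1s\rho\big(1+\|B\|^2\big)\\
&=\|B\|^2-\frac s2\|\nabla_ta\|^2+2c_1s\rho+8c_1s\bar\rho\|B\|^2 .
\end{align*}
The terms $\rho\|B\|^2$ have cancelled. By (\ref{eq:w}), passing from $g_t$ to $g_{\tau(t)}$ multiplies the squared norms by at most $1+cs\bar\rho$. By (\ref{eq:H}) and (\ref{eq:w}),
$$\int_0^1\big|wH_{\tau(t)}(A_s)-H_t(A)\big|dt\leq cs\bar\rho .$$
Adding these estimates and using (\ref{eq:energy}) we obtain
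$$\YM(\mathcal D_s\Xi)\leq\YM(\Xi)-\frac s4N^2+cs\bar\rho\,(1+|b|).$$
By (\ref{eq:N}), $\bar\rho\leq\varepsilon^2+c\varepsilon N$. So the last term is at most $\frac s8N^2+cs\varepsilon^2(1+|b|)^2$.\\

\noindent{\bf Step 4.} The metrics $g_t$ and $g_{\tau(t)}$ are uniformly equivalent. By the triangle inequality and (\ref{eq:tube1}),
$$c\,\dist_{\tau(t)}(A_s(t))\geq\dist_t(A_s(t))\geq(1-cs)\dist_t(A(t)),$$
and this proves the last assertion with $c_2=2c$.
\end{proof}

From now on $r_0$ is fixed.

\section{Yang-Mills connections on the cylinder}\label{sec:cyl}

\begin{theorem}\label{thm:gap}
The constant $\mathfrak m$ is positive.
\end{theorem}

\begin{proof}
We use section \ref{sec:apriori} with $\varepsilon=1$ and a constant family $g_{t_*}$, so that $\mu=0$. Let $r<r_0$ be small and let $A+\Psi dt$ be a Yang-Mills connection on $P\times\mathbb R$ of energy at most $m(r)/2$. By lemma \ref{lem:conc}, $\dist_t(A(t))<r$ for all $t$. The Yang-Mills equation $\nabla_tB=d_A^*F_A$ and the Bianchi identity $\nabla_tF_A=d_AB$ show that $\|B\|^2-\|F_A\|^2$ is constant. This function is integrable, so $\|B\|=\|F_A\|$. By (\ref{eq:ident}), (\ref{eq:cross}) and lemma \ref{lem:tube},
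$$\partial_t\langle B,a\rangle=\langle F_A,d_Aa\rangle+\langle B,\nabla_ta\rangle\geq(1-cr)\|F_A\|^2-cr\|B\|^2\geq\tfrac12\|F_A\|^2$$
if $r$ is small, independently of $t_*$. Thus $\langle B,a\rangle$ is monotone. It is also integrable, since $|\langle B,a\rangle|\leq c\|F_A\|^2$, and therefore it vanishes. Hence $F_A=0$ and $B=0$, and we conclude that $\mathfrak m\geq m(r)/2$.
\end{proof}

In the rest of this section we give $Y$ the metric $g_t\oplus\varepsilon^{-2}dt^2$. We denote its $L^p$-norms by $\|\cdot\|_{p,\varepsilon}$ and its $L^2$-product by $\langle\cdot,\cdot\rangle_\varepsilon$. Then
\begin{equation}\label{eq:rescale}
\varepsilon\,\YM(\Xi)=\frac12\|F_\Xi\|_{2,\varepsilon}^2-\varepsilon\int_0^1H_t(A)\,dt .
\end{equation}
For a $1$-form $\xi$ on $Y$ let $\|\xi\|_\Xi^2:=\|\xi\|_{2,\varepsilon}^2+\|\nabla_\Xi\xi\|_{2,\varepsilon}^2$. Kato's inequality and the Sobolev inequality on slabs of length between $1$ and $2$ give
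\begin{equation}\label{eq:sob}
\|\xi\|_{4,\varepsilon}+\|d_\Xi\xi\|_{2,\varepsilon}\leq c\|\xi\|_\Xi
\end{equation}
with $c$ independent of $\varepsilon$ and $\Xi$. Let $\xi_\Xi$ be the solution of $(1+\nabla_\Xi^*\nabla_\Xi)\xi_\Xi=d_\Xi^*F_\Xi$. It is smooth, it depends continuously and equivariantly on $\Xi$, and
\begin{equation}\label{eq:dual}
|\langle F_\Xi,d_\Xi\xi\rangle_\varepsilon|\leq\|\xi_\Xi\|_\Xi\,\|\xi\|_\Xi\quad\text{for all }\xi,\qquad\langle F_\Xi,d_\Xi\xi_\Xi\rangle_\varepsilon=\|\xi_\Xi\|_\Xi^2 .
\end{equation}

We need two known facts about connections on $P\times\mathbb R$. First, a sequence whose curvatures are bounded in $L^2$ on every compact set has a subsequence which, after $W^{2,2}_{loc}$ gauge transformations, converges weakly in $W^{1,2}$ on every compact set (cf. \cite{Uh} and \cite{Wh}, theorem A$'$). Second, a weak Yang-Mills connection of class $W^{1,2}_{loc}$ is gauge equivalent to a smooth one (cf. \cite{Wh}, theorem 9.4).

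\begin{lemma}\label{lem:slope}
We fix $\kappa\in(0,\mathfrak m)$ and $r\in(0,r_0)$. There are $\sigma,\varepsilon_0>0$ such that $\|\xi_\Xi\|_\Xi\geq\sigma$ whenever $0<\varepsilon<\varepsilon_0$, $\Xi\in\mathcal A^{\varepsilon,\kappa/\varepsilon}$ and $R(\Xi)\geq r$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $\varepsilon_\nu\to0$, $\Xi_\nu\in\mathcal A^{\varepsilon_\nu,\kappa/\varepsilon_\nu}$ and $t_\nu\to t_*$ in $[0,1]$ with $\dist_{t_\nu}(A_\nu(t_\nu))\geq r$ and $\sigma_\nu:=\|\xi_{\Xi_\nu}\|_{\Xi_\nu}\to0$. We pull back to $\Sigma\times\mathbb R$ by $t=t_\nu+\varepsilon_\nu y$. The metrics converge to $g_{t_*}\oplus dy^2$ with all derivatives on compact sets. By lemma \ref{lem:conc},
\begin{equation}\label{eq:bubble}
\int_{\Sigma\times[0,1]}|F_{\Xi_\nu}|^2\geq m(r).
\end{equation}
For large $\nu$ any given compact set embeds in $Y$, and by (\ref{eq:rescale}) the energy on it is at most $\kappa+\varepsilon_\nu c_H$. After gauge transformations, a subsequence therefore converges weakly in $W^{1,2}_{loc}$, and strongly in $L^4_{loc}$, to a connection $\Xi_\infty$ of energy at most $\kappa$. The inequality in (\ref{eq:dual}) is gauge invariant and extends by density to forms of class $W^{1,2}$. Hence, for every compact set, there is a constant $C$ such that
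\begin{equation}\label{eq:PS}
\Big|\int\langle F_{\Xi_\nu},d_{\Xi_\nu}\xi\rangle\Big|\leq C\sigma_\nu\|\xi\|_{W^{1,2}}
\end{equation}
for large $\nu$ and all $\xi$ supported in that set. Letting $\nu\to\infty$ for a fixed smooth $\xi$, we see that $\Xi_\infty$ is a weak Yang-Mills connection. As $\kappa<\mathfrak m(g_{t_*})$, it is flat.

Let $\alpha_\nu:=\Xi_\nu-\Xi_\infty$ and let $\chi(y)\geq0$ be a compactly supported smooth function equal to $1$ on $[0,1]$. Since $\Xi_\infty$ is flat,
$$d_{\Xi_\nu}(\chi\alpha_\nu)=\chi F_{\Xi_\nu}+\tfrac12\chi[\alpha_\nu\wedge\alpha_\nu]+d\chi\wedge\alpha_\nu ,$$
and the last two terms tend to zero in $L^2$. The forms $\chi\alpha_\nu$ are bounded in $W^{1,2}$. Thus (\ref{eq:PS}) gives $\int\chi|F_{\Xi_\nu}|^2\to0$, in contradiction with (\ref{eq:bubble}).
\end{proof}

\begin{theorem}\label{thm:P}
We fix $\kappa\in(0,\mathfrak m)$ and $r\in(0,r_0)$. There are $\sigma_1,\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ there is an equivariant homotopy $\mathcal P_s$ of $\mathcal A^{\varepsilon,\kappa/\varepsilon}\cup\mathcal F$ in itself with the following properties. It starts at the identity, fixes the points of $\mathcal F$ and satisfies $\YM\circ\mathcal P_s\leq\YM$. If $R(\Xi)\geq r$, then
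$$\YM(\mathcal P_1\Xi)\leq\YM(\Xi)-\sigma_1/\varepsilon .$$
\end{theorem}

\begin{proof}
Let $\sigma$ be given by lemma \ref{lem:slope} for $r/2$. For $\Xi\in\mathcal A^{\varepsilon,\kappa/\varepsilon}$ with $R(\Xi)\geq r/2$ we put $\xi=\alpha+\psi dt:=\xi_\Xi/\|\xi_\Xi\|_\Xi$. We have $F_{\Xi-s\xi}=F_\Xi-sd_\Xi\xi+\frac{s^2}2[\xi\wedge\xi]$ and $\int_0^1\|\alpha\|_{L^4}dt\leq\|\xi\|_{4,\varepsilon}$. Hence (\ref{eq:H}) and (\ref{eq:rescale})--(\ref{eq:dual}) give, for $s\in[0,1]$,
$$\varepsilon\,\YM(\Xi-s\xi)\leq\varepsilon\,\YM(\Xi)-s\sigma+Cs^2+c\varepsilon s ,$$
where $C$ depends on $\kappa$ but not on $\varepsilon$ or $\Xi$. We fix $s_0\in(0,1]$ with $Cs_0\leq\sigma/4$ and we require $c\varepsilon_0\leq\sigma/4$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ below $r/2$ and to $1$ above $r$. We define $\mathcal P_s\Xi:=\Xi-ss_0\chi(R(\Xi))\xi$ if $R(\Xi)\geq r/2$ and $\mathcal P_s\Xi:=\Xi$ otherwise. The assertions hold with $\sigma_1=s_0\sigma/2$.
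\end{proof}

\section{Descent from a regular level}\label{sec:reg}

In this section $b$ is a fixed regular value of $E^H$, and $C$ denotes constants which may also depend on $b$. The metric $g_t$ induces a metric on $\mathcal M$. Let $D_t$ be the corresponding Levi-Civita derivative along a loop $\gamma\in\mathcal L$. For vector fields along $\gamma$ with $v(t+1)=f^*v(t)$ we set $\|v\|_{1,2}^2:=\int_0^1(|v|^2+|D_tv|^2)dt$. Let $v=v(\gamma)$ be the negative gradient of $E^H$ for this inner product. It solves a linear elliptic equation, so it is smooth and depends continuously on $\gamma$. On every sublevel set of $E^H$ the norms $\|v\|_{1,2}$ and $\max|v|$ are bounded.

The action of a Lagrangian of the form kinetic minus potential energy on a closed manifold satisfies the Palais-Smale condition on the $W^{1,2}$-paths with end points in a closed submanifold of the product (cf. \cite{AF}). We apply this to the graph of $f^*$. The critical points are smooth and belong to $\mathcal L$, so there is a $\sigma\in(0,1)$ such that
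\begin{equation}\label{eq:grad}
|E^H(\gamma)-b|\leq\sigma\quad\Longrightarrow\quad\|v(\gamma)\|_{1,2}\geq\sigma .
\end{equation}

\begin{lemma}\label{lem:S}
There are a $\sigma_2>0$ and a map $\mathcal S:\mathcal L^{b+\sigma_2}\to\mathcal L^b$ whose restriction to $\mathcal L^b$ is homotopic to the identity of $\mathcal L^b$.
\end{lemma}

\begin{proof}
For $\gamma\in\mathcal L^{b+1}$ and $s\in[0,1]$ let $\gamma_s(t):=\exp_{\gamma(t)}(sv(t))$, with the metric at time $t$. The velocity $\dot\gamma_s$ and its first two $s$-derivatives are bounded by $C(1+|\dot\gamma|+|D_tv|)$. Hence
$$E^H(\gamma_s)\leq E^H(\gamma)-s\|v\|_{1,2}^2+Cs^2 .$$
We fix $s_1\in(0,1]$ with $Cs_1\leq\sigma^2/2$. For $s\leq s_1$ we get $E^H(\gamma_s)\leq E^H(\gamma)-s\sigma^2/2$ if $|E^H(\gamma)-b|\leq\sigma$, and $E^H(\gamma_s)\leq b$ if $E^H(\gamma)\leq b-\sigma$. So we can take $\mathcal S(\gamma):=\gamma_{s_1}$ and $\sigma_2:=s_1\sigma^2/2$.
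\end{proof}

\begin{theorem}\label{thm:Q}
There are $\sigma_3,\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ the identity of $\mathcal B^{\varepsilon,b}$ is homotopic, within $\mathcal B^{\varepsilon,b}$, to a map $\mathcal Q$ with values in $\mathcal B^{\varepsilon,\,b-\sigma_3\varepsilon^{3/2}}$.
\end{theorem}

\begin{proof}
Let $\Xi\in\mathcal A^{\varepsilon,b}$. For small $\varepsilon$ we have $R(\Xi)<r_0$ by (\ref{eq:energy}) and lemma \ref{lem:conc}. Then $N\leq C$ by (\ref{eq:cross}), and (\ref{eq:N}) gives
\begin{equation}\label{eq:small}
\max_t\|a\|_{L^4}\leq C\sqrt\varepsilon .
\end{equation}
We write $\beta=h+d_{A_0}\phi$ with $h$ harmonic for $A_0$. The loop $\gamma:=[A_0]$ has velocity $h$, and its lift is $A_0+(\Psi+\phi)dt$. We put
$$M^2:=N^2+\int_0^1\|d_{A_0}\phi\|^2dt\leq C .$$
Since $B=h+d_{A_0}\phi+\nabla_ta$, the estimates (\ref{eq:H}), (\ref{eq:cross}) and (\ref{eq:small}) imply
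\begin{equation}\label{eq:split}
\big|\YM(\Xi)-E^H(\gamma)-\tfrac12M^2\big|\leq C\sqrt\varepsilon .
\end{equation}
We regard $v=v(\gamma)$ as a family of harmonic forms $v(t)\in H^1_{A_0(t)}$ and we set $\nabla^0_t:=\nabla_t+[\phi,\cdot]$. A computation in local sections of $\mathcal A_0(P)\to\mathcal M$ and local frames of harmonic forms gives $\|\nabla_t^0v\|\leq c(|D_tv|+(1+|\dot\gamma|)|v|)$. With (\ref{eq:lin}) we obtain
$$\max_t\|v\|_{L^\infty}+\int_0^1\|\nabla_t^0v\|^2dt\leq C,\qquad\|[\phi,v]\|\leq C\|d_{A_0}\phi\| .$$
Since $h$ is orthogonal to the image of $d_{A_0}$, the first variation of $E^H$ is
\begin{equation}\label{eq:var}
\int_0^1\big(\langle h,\nabla_t^0v\rangle-dH_t(A_0)v\big)dt=dE^H(\gamma)v=-\|v\|_{1,2}^2 .
\end{equation}
For a constant $\lambda\in(0,\frac14]$ to be fixed below, we define the equivariant homotopy
$$\Xi_s:=\Xi+s(\alpha+\phi\,dt),\qquad\alpha:=\lambda v-a,\qquad0\leq s\leq\varepsilon^{3/2}.$$
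The constants $C$ will not depend on $\lambda$. We estimate the three terms of $\YM(\Xi_s)$.\\

\noindent{\bf Step 1: the curvature term.} By (\ref{eq:ident}) and $d_{A_0}v=0$,
$$F_{A+s\alpha}=(1-s)F_A+s\big(\lambda[a\wedge v]-\tfrac12[a\wedge a]\big)+\tfrac{s^2}2[\alpha\wedge\alpha].$$
By (\ref{eq:tube3}) the norm of $\lambda[a\wedge v]-\frac12[a\wedge a]$ is at most $C(\lambda+\sqrt\varepsilon)\|F_A\|$. For small $\lambda$ and $\varepsilon$ we therefore have $\|F_{A+s\alpha}\|\leq(1-\frac s2)\|F_A\|+Cs^2$. As $\int_0^1\|F_A\|dt\leq C\varepsilon$ and $s\leq\varepsilon^{3/2}$,
$$\int_0^1\varepsilon^{-2}\|F_{A+s\alpha}\|^2dt\leq\big(1-\tfrac{3s}4\big)\int_0^1\varepsilon^{-2}\|F_A\|^2dt+Cs\sqrt\varepsilon .$$

\noindent{\bf Step 2: the velocity term.} For $\Xi_s$ the form $B$ becomes
$$B+s(\nabla_t\alpha-d_A\phi)-s^2[\alpha,\phi],$$
and the coefficients of $s$ and $s^2$ are bounded by $C$ in $L^2(\Sigma\times[0,1])$. So $\frac12\int\|B\|^2dt$ changes by at most $s\int\langle B,\nabla_t\alpha-d_A\phi\rangle dt+Cs^2$. By (\ref{eq:cross}), (\ref{eq:small}) and $d_A\phi=d_{A_0}\phi+[a,\phi]$,
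\begin{align*}
\int_0^1\langle B,\nabla_ta+d_A\phi\rangle dt&\geq\int_0^1\big(\|\nabla_ta\|^2+\|d_{A_0}\phi\|^2+\langle\nabla_ta,d_{A_0}\phi\rangle\big)dt-C\sqrt\varepsilon\\
&\geq\frac12\int_0^1\big(\|\nabla_ta\|^2+\|d_{A_0}\phi\|^2\big)dt-C\sqrt\varepsilon .
\end{align*}
Moreover $\langle B,\nabla_tv\rangle=\langle h,\nabla_t^0v\rangle+\langle d_{A_0}\phi+\nabla_ta,\nabla^0_tv\rangle-\langle B,[\phi,v]\rangle$, and thus
$$\int_0^1\langle B,\nabla_tv\rangle dt\leq\int_0^1\langle h,\nabla_t^0v\rangle dt+CM .$$

\noindent{\bf Step 3: the perturbation.} By (\ref{eq:H}) and (\ref{eq:small}),
$$\big|H_t(A+s\alpha)-H_t(A)-s\lambda\,dH_t(A_0)v\big|\leq Cs\sqrt\varepsilon .$$

We add the three estimates and use (\ref{eq:var}) together with $C\lambda M\leq\frac18M^2+2C^2\lambda^2$. The result is
\begin{equation}\label{eq:desc}
\YM(\Xi_s)\leq\YM(\Xi)+s\big(-\tfrac14M^2-\lambda\|v\|_{1,2}^2+C\lambda^2+C\sqrt\varepsilon\big).
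\end{equation}
Now we fix $\lambda$ with $C\lambda\leq\sigma^2/4$, and then $\varepsilon_0$ with $C\sqrt{\varepsilon_0}\leq\lambda\sigma^2/4$. Suppose that $\YM(\Xi)\geq b-\sigma/4$. Either $M^2\geq\sigma$, or (\ref{eq:split}) and (\ref{eq:grad}) give $\|v\|_{1,2}\geq\sigma$. In both cases $\frac14M^2+\lambda\|v\|^2_{1,2}\geq\lambda\sigma^2$, and so $\YM(\Xi_s)\leq b-s\lambda\sigma^2/2$. If $\YM(\Xi)\leq b-\sigma/4$, then (\ref{eq:desc}) gives $\YM(\Xi_s)\leq b-\sigma/8$. The theorem follows with $\mathcal Q[\Xi]:=[\Xi_{\varepsilon^{3/2}}]$ and $\sigma_3:=\lambda\sigma^2/2$.
\end{proof}

\section{A relative class at a level of order $1/\varepsilon$}\label{sec:class}

\begin{lemma}\label{lem:noncontr}
There is a $k\geq1$ such that $\pi_k(\mathcal A_0(P))\neq0$.
\end{lemma}

\begin{proof}
The space $\mathcal A_0(P)$ is connected, because $\mathcal M$ and $\mathcal G_0(P)$ are. Assume that it is weakly contractible. The bundle $P$ is the projective frame bundle of $L\oplus\mathbb C^{n-1}$ for a Hermitian line bundle $L$, and scalar multiplication on $L$ defines a circle in $\mathcal G_0(P)$. By obstruction theory there is, for every $j$, an $S^1$-equivariant map $S^{4j+1}\to\mathcal A_0(P)$. It induces a map $\mathbb{CP}^{2j}\to\mathcal M$.

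We fix $z\in\Sigma$ and let $V\to\mathcal M$ be the vector bundle associated with the action of $\mathcal G_0(P)$ on the complexified fibre of the adjoint bundle $\mathfrak g_P$ at $z$. The non-zero weights of the circle on this fibre are $1$ and $-1$, each with multiplicity $n-1$. So the pullback of $V$ has total Chern class $(1-x^2)^{n-1}$, where $x$ generates $H^2(\mathbb{CP}^{2j})$. Hence $c_2(V)^j\neq0$ for every $j$, which is impossible for $4j>\dim\mathcal M$.
\end{proof}

\begin{theorem}\label{thm:class}
In the product case there are $K,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $k$ as in lemma \ref{lem:noncontr}, some class in $\pi_k(\mathcal A^{\varepsilon,K/\varepsilon},\mathcal F\cap\mathcal A^{\varepsilon,K/\varepsilon})$ has a non-trivial boundary in $\pi_{k-1}(\mathcal F)$.
\end{theorem}

\begin{proof}
We represent a non-zero element of $\pi_k(\mathcal A_0(P),A_1)$ by a map
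$$\varphi:[0,1]^{k-1}\times[0,1]\to\mathcal A_0(P)$$
which equals $A_1$ near the boundary. Mollifying in $\mathcal A(P)$ and projecting with lemma \ref{lem:tube}, we can assume that $\varphi$ is smooth. For $(x,\lambda)\in[0,1]^{k-1}\times[0,1]$ we define a connection $\Xi_{x,\lambda}$ by $\Psi=0$ and
$$A(t):=\begin{cases}A_1+\lambda\big(\varphi(x,t/\varepsilon)-A_1\big),&0\leq t\leq\varepsilon,\\A_1,&\varepsilon\leq t\leq1.\end{cases}$$
The integrand of (\ref{eq:YM}) is $O(\varepsilon^{-2})$ on $[0,\varepsilon]$ and bounded elsewhere. Therefore $\YM(\Xi_{x,\lambda})\leq K/\varepsilon$ for a constant $K$. The connection is constant and equal to $A_1$ if $\lambda=0$ or if $x$ lies on the boundary, and it belongs to $\mathcal F$ if $\lambda=1$. So the family defines a relative class.

The map $A+\Psi dt\mapsto A$ sends $\mathcal F$ to the free loop space of $\mathcal A_0(P)$, and it sends the boundary of our class to the adjoint of $\varphi$. This adjoint is non-trivial in the based loop space. It remains so in the free loop space, because the evaluation fibration has the section given by the constant loops.
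\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\theta:\mathbb R\to[0,1]$ be continuous, equal to $1$ below $r_0/3$ and to $0$ above $2r_0/3$. We set
$$\hat{\mathcal D}_s\Xi:=\mathcal D_{s\theta(R(\Xi))}\Xi\quad\text{if }R(\Xi)<r_0,\qquad\hat{\mathcal D}_s\Xi:=\Xi\quad\text{otherwise}.$$
Let $\mathcal P_s$ and $\sigma_1$ be given by theorem \ref{thm:P} for $\kappa$ and $r:=r_0/(3c_2)$. By a \emph{round} we mean the homotopy $\hat{\mathcal D}_s$ followed by the homotopy $\mathcal P_s\circ\hat{\mathcal D}_1$. A round fixes the points of $\mathcal F$. For $\Xi\in\mathcal A^{\varepsilon,b}$, $b\leq\kappa/\varepsilon$, there are two cases.\\

\noindent{\bf Case 1: $R(\Xi)\leq r_0/3$.} By theorem \ref{thm:D} the round ends in $\mathcal F$, and along it the energy is at most $b+c\varepsilon^2(1+|b|)^2$.\\

\noindent{\bf Case 2: $R(\Xi)>r_0/3$.} If $R(\Xi)<r_0$, then $N^2\geq r_0^2/(9c\varepsilon)$ by (\ref{eq:N}). On the other hand, the last term of (\ref{eq:D}) at the level $\kappa/\varepsilon$ is at most $cs(1+\kappa)^2$. So there is a $\sigma_4>0$ such that, for small $\varepsilon$,
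$$\YM(\hat{\mathcal D}_s\Xi)\leq\YM(\Xi)-s\,\theta(R(\Xi))\,\sigma_4/\varepsilon ,$$
and this is trivially true if $R(\Xi)\geq r_0$. Hence the energy never exceeds $\YM(\Xi)$ during the round. If $\theta(R(\Xi))\geq1/c_2$, then $\hat{\mathcal D}_1$ lowers it by at least $\sigma_4/(c_2\varepsilon)$. If $\theta(R(\Xi))<1/c_2$, then $R(\hat{\mathcal D}_1\Xi)\geq r$ and $\mathcal P_1$ lowers it by at least $\sigma_1/\varepsilon$. Thus the round lowers the energy by at least $\sigma_5/\varepsilon$, where $\sigma_5:=\min(\sigma_1,\sigma_4/c_2)$.\\

In particular a round is well defined on $\mathcal A^{\varepsilon,\kappa/\varepsilon}\cup\mathcal F$ and its end map sends this set into itself. We concatenate $J$ rounds, where $J\sigma_5>\kappa+c_H$. Since $\YM\geq-c_H$, a point of $\mathcal A^{\varepsilon,b}$ cannot be in the second case $J$ times in succession. Until it reaches the first case its energy stays at most $b$. In the next round it moves into $\mathcal F$, with energy at most $b+c\varepsilon^2(1+|b|)^2$, and afterwards it is fixed. Finally we pass to the quotient and append the retraction of lemma \ref{lem:psi}. The resulting homotopy has the three properties, and $c$ is the constant of theorem \ref{thm:D}.
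\end{proof}

\begin{proof}[Proof of theorem \ref{thm:equiv}]
By theorem \ref{thm:gap} we can fix $\kappa\in(0,\mathfrak m)$. We take $\varepsilon$ so small that $b\leq\kappa/\varepsilon$, that theorems \ref{thm:main} and \ref{thm:Q} apply, and that
$$c\varepsilon^2(2+|b|)^2\leq\sigma_3\varepsilon^{3/2}\leq\min(1,\sigma_2).$$
Let $\iota:\mathcal L^b\to\mathcal B^{\varepsilon,b}$ be the inclusion. The homotopy $\Theta_s\circ\mathcal Q$ stays in $\mathcal B^{\varepsilon,b}$ and ends in $\mathcal L^b$. Since $\mathcal Q$ is homotopic to the identity, $\Theta_1\circ\mathcal Q$ is a right homotopy inverse of $\iota$. Furthermore, $\Theta_1$ maps $\mathcal B^{\varepsilon,b}$ into $\mathcal L^{b+\sigma_2}$ and fixes $\mathcal L^b$. By lemma \ref{lem:S}, $\mathcal S\circ\Theta_1$ is a left homotopy inverse of $\iota$. A map with homotopy inverses on both sides is a homotopy equivalence.
\end{proof}

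\begin{proof}[Proof of theorem \ref{thm:sharp}]
We begin with (2). Let $c_0$ and $\varepsilon$ be small and $b\leq c_0/\varepsilon^2$. By (\ref{eq:energy}) and lemma \ref{lem:uhl}, every $\Xi\in\mathcal A^{\varepsilon,b}$ has a slice with $\dist_t(A(t))<r_0$. An element of $\mathcal G_0(P_f)$ which fixes $\Xi$ fixes the flat connection $A_0(t)$ of lemma \ref{lem:tube}. It is therefore the identity on this slice and, being parallel, everywhere. So $\mathcal G_0(P_f)$, which is an open subgroup of the gauge group of $P_f$, acts freely on $\mathcal A^{\varepsilon,b}$. By the local slice theorem (cf. \cite{DK}, section 4.2) and elliptic regularity, $\mathcal A^{\varepsilon,b}\to\mathcal B^{\varepsilon,b}$ is a locally trivial bundle. The set $\mathcal F^b:=\mathcal F\cap\mathcal A^{\varepsilon,b}$ is a union of fibres, so homotopy lifting and lemma \ref{lem:psi} give bijections
$$\pi_k(\mathcal A^{\varepsilon,b},\mathcal F^b)\cong\pi_k\big(\mathcal B^{\varepsilon,b},\mathcal F^b/\mathcal G_0(P_f)\big)\cong\pi_k(\mathcal B^{\varepsilon,b},\mathcal L^b),$$
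which are natural in $b$. The class of theorem \ref{thm:class} is non-trivial on the left for every $b\geq K/\varepsilon$, because its boundary is non-trivial in $\mathcal F$. This proves the first assertion of (2). A homotopy as in theorem \ref{thm:main} with $\kappa=K$ would make the class trivial at the level $K/\varepsilon+c(1+K)^2$, and this level is below $c_0/\varepsilon^2$ for small $\varepsilon$. So no such homotopy exists.

For (1), we have $\mathfrak m>0$ by theorem \ref{thm:gap}. Given a metric $g$, we apply (2) and theorem \ref{thm:main} to the product case with this metric and $H=0$. They are compatible only if $\mathfrak m(g)\leq K<\infty$. Thus a non-flat Yang-Mills connection of finite energy exists, and $\mathfrak m\leq\mathfrak m(g_0)<\infty$.
\end{proof}

\begin{remark}\label{rem:power}
Consider the product case with $H$ independent of $t$, and suppose that $dH(A_0)\neq0$ at a maximum $A_0$ of $H$ on $\mathcal A_0(P)$. Then the power $\varepsilon^2$ in theorem \ref{thm:main} is optimal. In fact $\min E^H=-H(A_0)$, and we can choose $\alpha$ with $\delta:=dH(A_0)\alpha-\frac12\|d_{A_0}\alpha\|^2>0$. The constant connection $A_0+\varepsilon^2\alpha$ has energy $\min E^H-\delta\varepsilon^2+O(\varepsilon^4)$, so every map into $\mathcal L$ raises its energy by at least $\delta\varepsilon^2+O(\varepsilon^4)$.
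\end{remark}

\appendix

\section{Estimates on the surface}

Let $A_0$ be flat. We define the Sobolev norms with the connection $A_0$ and we denote by $\pi_{A_0}$ the projection onto $H^1_{A_0}$. Since $A_0$ is irreducible, $d_{A_0}*d_{A_0}:W^{1,4}\to W^{-1,4}$ is invertible on $0$-forms. For $0$-forms $\psi$, $1$-forms $\alpha$ and $v\in H^1_{A_0}$, the Sobolev and elliptic inequalities give
\begin{gather}
\|\psi\|_{L^\infty}+\|\psi\|_{W^{1,4}}\leq c\|d_{A_0}\psi\|_{L^4},\quad\|\psi\|_{L^4}\leq c\|d_{A_0}\psi\|,\quad\|v\|_{L^\infty}\leq c\|v\|,\label{eq:lin}\\
\|\alpha\|_{W^{1,2}}\leq c\big(\|d_{A_0}\alpha\|+\|d_{A_0}*\alpha\|+\|\pi_{A_0}\alpha\|\big),\label{eq:ell}\\
\|\alpha\|_{L^4}\leq c\|\alpha\|_{W^{1,2}},\qquad\|\alpha\|_{L^6}^3\leq c\|\alpha\|_{L^4}^2\|\alpha\|_{W^{1,2}} .\label{eq:GN}
\end{gather}
The last one is the embedding $W^{1,1}\subset L^2$ applied to $|\alpha|^3$. The constants and the norm of the inverse are independent of $t$ and $A_0$, by gauge invariance, periodicity and the compactness of $[0,1]\times\mathcal M$. The next lemma is a version of lemma 8.2 in \cite{DS2} in which the curvature need not be small.

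\begin{lemma}\label{lem:tube}
There are $r_0,c>0$ and a smooth map $(t,A)\mapsto\eta\in\Omega^0(\Sigma,\mathfrak g_P)$, defined for $\dist_t(A)<r_0$ and equivariant under gauge transformations and under $(t,A)\mapsto(t+1,f^*A)$, with the following properties. If $a:=*d_A\eta$, then $A_0:=A-a$ is flat and, for every $0$-form $\psi$,
\begin{gather}
\dist_t(A)\leq\|a\|_{L^4}\leq c\,\dist_t(A),\label{eq:tube1}\\
\|\psi\|_{L^\infty}\leq c\|d_A\psi\|_{L^4},\qquad\|\psi\|_{L^4}\leq c\|d_A\psi\|,\label{eq:tube2}\\
\|a\|_{L^4}+\|a\|_{W^{1,2}}\leq c\|F_A\| .\label{eq:tube3}
\end{gather}
\end{lemma}

\begin{proof}
We write $A=A_1+\alpha$ with $A_1$ flat and $\|\alpha\|_{L^4}<r_0$. For small $r_0$ the term $[\alpha,\psi]$ can be absorbed in (\ref{eq:lin}). This proves (\ref{eq:tube2}) and shows that $\|d_A\psi\|_{L^4}$ is uniformly equivalent to the $W^{1,4}$-norm of $\psi$ defined by $A_1$. We consider
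$$\Phi(\alpha,\eta):=d_{A_1}\omega+\tfrac12[\omega\wedge\omega],\qquad\omega:=\alpha-*d_{A_1}\eta-*[\alpha,\eta],$$
which is the curvature of $A-*d_A\eta$. Since $W^{1,4}\subset L^\infty$ and $L^2\subset W^{-1,4}$, this is a polynomial map $L^4\times W^{1,4}\to W^{-1,4}$ with uniformly bounded coefficients. It vanishes at the origin, where its $\eta$-derivative is $-d_{A_1}*d_{A_1}$. By the contraction principle there is an $r_1>0$ such that, for small $r_0$, the equation $\Phi(\alpha,\eta)=0$ has exactly one solution with $\|d_A\eta\|_{L^4}\leq r_1$, and this solution satisfies $\|d_A\eta\|_{L^4}\leq c\|\alpha\|_{L^4}$. By uniqueness it does not depend on $A_1$ and it is equivariant.

The equation reads $d_A*d_A\eta=F_A+\frac12[a\wedge a]$. The right side is in $L^2$, so $\eta\in W^{2,2}$, and by bootstrapping $\eta$ is smooth. The linearisation at $\eta$ is invertible and elliptic with smooth coefficients. Hence the implicit function theorem in the spaces $W^{l,2}$, $l\geq2$, shows that $\eta$ depends smoothly on $(t,A)$. Taking the infimum over $A_1$ we obtain (\ref{eq:tube1}).

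Finally, since $*a=-d_A\eta$ and $*d_{A_0}\eta$ is orthogonal to $H^1_{A_0}$,
$$d_{A_0}a=F_A-\tfrac12[a\wedge a],\qquad d_{A_0}*a=-[F_A,\eta]-[a\wedge*a],\qquad\pi_{A_0}a=\pi_{A_0}*[a,\eta].$$
By (\ref{eq:tube2}) and (\ref{eq:tube1}), $\|\eta\|_{L^\infty}\leq c\|a\|_{L^4}\leq cr_0$. Thus (\ref{eq:ell}) and (\ref{eq:GN}) give $\|a\|_{W^{1,2}}\leq c\|F_A\|+cr_0\|a\|_{W^{1,2}}$, and (\ref{eq:tube3}) follows for small $r_0$.
\end{proof}

\begin{lemma}\label{lem:uhl}
For every $r>0$ there is a $\delta>0$ such that $\|F_A\|\leq\delta$ implies $\dist_t(A)<r$, for all $t$.
\end{lemma}

\begin{proof}
We can assume $t\in[0,1]$, where the metrics are uniformly equivalent. Suppose that $\|F_{A_\nu}\|\to0$. By Uhlenbeck's theorem (cf. \cite{Uh}) a subsequence converges, after $W^{2,2}$ gauge transformations, weakly in $W^{1,2}$ and hence strongly in $L^4$ to a flat connection. We can take the limit to be smooth. Approximating the gauge transformations by smooth ones, we see that $\dist_t(A_\nu)\to0$ along this subsequence.
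\end{proof}

\end{document}
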